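\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\renewcommand{\hom}{\textup{hom}}
\newcommand{\emb}{\textup{emb}}
\newcommand{\cn}{\textup{cn}}
\newcommand{\noP}{\ensuremath{\#\textup{P}}}
\newcommand{\Fb}{F^{\textup{bip}}}
\newcommand{\Fo}{F^{\textup{odd}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On Reconstructing a Graph from Finitely Many\\ Homomorphism Counts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Lov\'asz, the numbers $\hom(F,G)$ of homomorphisms from all
graphs $F$ to a graph $G$ determine $G$ up to isomorphism. Chen, Flum, Liu,
and Xun proved that three adaptively chosen counts are enough and that two
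are not. Their graphs $F$ have superpolynomial size, which they expected to
be unavoidable. They also conjectured that no polynomial time algorithm
reconstructs $G$ from an oracle for $\hom(\cdot,G)$, however many queries it
asks.

We show that three adaptive queries of \emph{polynomial size} determine $G$.
We also refute the conjecture: a deterministic polynomial time algorithm
outputs a copy of $G$ after at most \emph{five} queries, and a zero-error
randomized algorithm needs only four. Both results use the fact, proved here,
that any list of non-adaptive queries can be replaced by two queries with
polynomial overhead once the number of vertices of $G$ is known.
\end{abstract}

\section{Introduction}

Lov\'asz~\cite{lov67} showed that a graph $G$ with $n$ vertices is determined
up to isomorphism by the homomorphism counts $\hom(F,G)$ for the graphs $F$
with at most $n$ vertices. So an algorithm that sees $G$ only through an
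oracle for $\hom(\cdot,G)$ can recover $G$. Used directly, the theorem calls
for exponentially many queries.

Chen, Flum, Liu, and Xun~\cite{cflx} studied what can be learned from a
constant number of queries. Their main result on adaptive algorithms is that
three queries determine $G$. The first query, $\hom(K_1,G)$, returns $n$, and
the other two use graphs $F_1(n)$ and $F_2(n)$ depending only on $n$
\cite[Theorems~8.2 and~8.3]{cflx}. Two adaptive queries cannot even recognize
cycles \cite[Theorem~8.9]{cflx}. However, $F_1(n)$ and $F_2(n)$ together
contain exponentially many different graphs as components, and the
multiplicities of these components grow very fast. In their conclusions Chen
et al.\ express the belief that some classes of graphs require queries of
superpolynomial size. In their introduction they conjecture that $G$ cannot be
reconstructed in polynomial time, even if the number of queries is
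unrestricted.

Later work has clarified the expressive power of such algorithms. Ten Cate,
Dalmau, Kolaitis, and Wu~\cite{cdkw} compared counting homomorphisms with
testing for their existence. Ten Cate, Kolaitis, and
Kristj\'ansson~\cite{ckk} showed that for directed graphs no constant number of
adaptive queries suffices. The complexity of reconstruction has been studied
for the case that the graphs $F$ and the desired counts are given as input.
That problem was introduced by B\"oker et al.~\cite{bhrss} and proved
NEXP-complete by Gervens et al.~\cite{gghs}. As far as we know, both questions
of~\cite{cflx}, where the algorithm chooses the graphs $F$, have remained open.

\subsection*{Our contributions}
We settle both questions.
\begin{itemize}
\item[--] The graphs $F_1(n)$ and $F_2(n)$ can be chosen of size polynomial in
  $n$, and they can be found in randomized polynomial time
  (Theorem~\ref{thm:three}). Thus the optimal number of three queries is
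  attained with queries of polynomial size.
\item[--] A deterministic algorithm outputs a copy of $G$ in time polynomial in
  $n$ using at most five queries. A zero-error randomized algorithm does so
  with four (Theorem~\ref{thm:main}). In particular, the conjecture
  of~\cite{cflx} is false.
\end{itemize}

In Section~\ref{sec:weights} we show that the oracle can evaluate certain
weighted counts, in which one may divide by small numbers and test inclusions
between neighborhoods. In Section~\ref{sec:pack} we pack any list of queries
into two. In Section~\ref{sec:three} we use the posets formed by intersections
of neighborhoods to attach to $G$ a few polynomials of low degree. Their values
at polynomially many random points, taken modulo a small prime, are a
\emph{fingerprint} that determines $G$. This gives the first result.

To get the second result we must find a graph with a given fingerprint. We let
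the oracle do this search. In Section~\ref{sec:oracle} we show that either $G$
is very simple, or the oracle can evaluate any \noP\ function for us, although
we do not know $G$. Here it matters that fingerprints are taken modulo a small
prime. A search for prescribed exact counts would be an $\textup{NP}^{\noP}$
search, whereas the modular search reduces to \noP\ by Toda's method.
Section~\ref{sec:rec} puts the parts together.

Several ideas come from earlier work. From~\cite{cflx} we take the encoding of
several counts by one disjoint union, the use of large stars to separate
degrees, and the separate treatment of bipartite queries and of queries that
map to a long odd cycle. Simulating equality by a gadget is in the spirit of
the contractors of Lov\'asz and Szegedy~\cite{ls09}. Fermat's little theorem is
a standard tool in modular counting, and Lemma~\ref{lem:lovp} is a simple case
of the modular Lov\'asz theorem of Faben and Jerrum~\cite{fj15}. The chain
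counts of Section~\ref{sec:three} are zeta polynomials~\cite{sta}.
Theorem~\ref{thm:hard} is a version, uniform in the unknown graph, of the
hardness theorem of Dyer and Greenhill~\cite{dg00}. Lemma~\ref{lem:toda} is the
argument of Toda~\cite{toda} (see also~\cite{bt94}), with the prime as part of
the input.

\section{Preliminaries}\label{sec:prel}

We write $[n]:=\{1,\ldots,n\}$ and take logarithms to base $2$. Graphs are
finite, simple, and undirected and have at least one vertex. As usual, $K_n$ is
a clique and $C_n$ a cycle with $n$ vertices. The number $\hom(F,G)$ is the
product of the numbers $\hom(F',G)$ over the components $F'$ of $F$.

The neighborhood of a vertex $x$ is $N(x)$, and
\[
\cn(x_1,\ldots,x_k):=|N(x_1)\cap\cdots\cap N(x_k)|
\]
is the number of common neighbors of $x_1,\ldots,x_k$. Vertices $x$ and $y$ are
\emph{twins} if $N(x)=N(y)\neq\emptyset$. Here $x=y$ is allowed. Throughout we
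use the convention $1/0:=0$.

Unless stated otherwise, $G$ is the unknown graph and $n\ge2$ is its number of
vertices. An algorithm asks a \emph{query} by writing down a graph $F$, and it
receives $\hom(F,G)$ in binary. So a polynomial time algorithm only asks
queries of polynomial size.

\begin{defn}
A function $f(w,G)$ of a string $w$ and a graph $G$ is \emph{computed by a
batch} if there are two polynomial time algorithms as follows. On input
$(1^n,w)$ the first one outputs graphs $F_1,\ldots,F_k$. For every $G$ with $n$
vertices, the second one outputs $f(w,G)$ on input
$\big(1^n,w,\hom(F_1,G),\ldots,\hom(F_k,G)\big)$. The batch is \emph{bipartite}
if all $F_i$ are bipartite.
\end{defn}

Polynomially many batches whose inputs are known in advance can be joined into
one batch. We use the following standard facts (see~\cite{ab09} for the last
three).
\begin{itemize}
\item[--] The first $k$ primes greater than $a$ are bounded by a polynomial in
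  $a+k$ (Chebyshev).
\item[--] A non-zero polynomial of total degree at most $d$ over a field
  vanishes with probability at most $d/|S|$ if its variables are chosen
  independently and uniformly from a finite subset $S$ of the field
  (Schwartz--Zippel).
\item[--] If $S\subseteq\mathbb F_2^\ell$ and $2^{i-2}\le|S|\le2^{i-1}$, then a
  uniformly random affine map $\mathbb F_2^\ell\to\mathbb F_2^i$ has exactly
  one zero in $S$ with probability at least $1/8$
  (Valiant--Vazirani~\cite{vv86}).
\item[--] The class \noP\ contains all polynomial time functions with values in
  $\mathbb N$. It is closed under sums over all strings of polynomial length
  and under products of polynomially many factors. For $g\in\noP$ one can
  compute from $w$ in polynomial time a CNF formula with exactly $g(w)$
  satisfying assignments.
\end{itemize}

\begin{lem}\label{lem:lovp}
Let $G$ and $H$ have $n$ vertices and let $p>n$ be a prime. If
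$\hom(F,G)\equiv\hom(F,H)\pmod p$ for all connected $F$ with
$2\le|V(F)|\le n$, then $G\cong H$.
\end{lem}

\begin{proof}
The congruence also holds for $K_1$, and hence for all $F$ with at most $n$
vertices. By M\"obius inversion over the partitions of $V(F)$, the number
$\emb(F,\cdot)$ of injective homomorphisms is an integer linear combination of
homomorphism counts from quotients of $F$. Hence
$\emb(G,H)\equiv\emb(G,G)\pmod p$. The number $\emb(G,G)$ of automorphisms
divides $n!$, so $\emb(G,H)\ne0$. By symmetry $\emb(H,G)\neq0$, and thus
$G\cong H$.
\end{proof}

\section{Algorithms accessing weighted counts}\label{sec:weights}

The \emph{trace} of a vertex $x$ at a vertex $y$ is the set $N(y)\cap N(x)$.
Let $\mathcal Q_y$ be the set of non-empty traces at $y$, ordered by inclusion.
This poset has at most $n$ elements. If $y$ is not isolated, its greatest
element is $N(y)$.

We view relations as functions with values $0$ and $1$. Let $E$ be the edge
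relation and define $R$ by
\[
R(y,x,x')=1\iff\emptyset\neq N(y)\cap N(x)\subseteq N(x').
\]
So $R(y,\cdot,\cdot)$ compares traces in $\mathcal Q_y$. Furthermore, set
\begin{align*}
B(x,y)&:=R(y,x,y), & \kappa(y,x)&:=\sum_z R(y,x,z)\,R(y,z,x),\\
T(x,y)&:=R(x,x,y)\,R(y,y,x), & \theta(x)&:=\sum_z T(x,z).
\end{align*}
Then $B(x,y)=1$ if and only if $x$ and $y$ have a common neighbor, and
$T(x,y)=1$ if and only if they are twins. The number of twins of $x$ is
$\theta(x)$. If the trace of $x$ at $y$ is non-empty, then $\kappa(y,x)$ is the
number of vertices with this trace.

\begin{defn}
A \emph{pattern} $I$ consists of a finite set of variables and a list of
\emph{factors}. Each factor has one of the forms
\[
E(u,v)\ \text{ with $u\ne v$},\qquad R(u,v,w),\qquad 1/\kappa(u,v),\qquad
1/\theta(u).
\]
Its \emph{value} $Z(I,G)$ is the sum, over all assignments of vertices of $G$
to the variables, of the product of the factors. If some variables are left
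free, we get a function of these variables, which we say is \emph{given by} the
pattern.
\end{defn}

\begin{lem}\label{lem:sim}
$Z(I,G)$ is computed by a batch. Every graph of the batch arises from $I$ as
follows. The variables become vertices and the $E$-factors become edges. Each
remaining factor is replaced by a bipartite graph consisting of new vertices
and of the variables of this factor, with these variables all on the same side.
In particular, the batch is bipartite if $I$ has no $E$-factor.
\end{lem}

\begin{proof}
For a prime $p>n$ we have $p\ge3$, so Fermat's little theorem and our
convention give
\begin{equation}\label{eq:fermat}
1/a\equiv a^{p-2}\pmod p\qquad\text{for }0\le a\le n.
\end{equation}
Replace each factor $1/\kappa$ or $1/\theta$ by $p-2$ copies of the sum
defining $\kappa$ or $\theta$, using a new variable $z$ for each copy. The
resulting pattern $I_p$ has only $E$-factors and $R$-factors, and
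$Z(I_p,G)\equiv Z(I,G)\pmod p$. If $I$ has $\ell$ variables and $k$ factors,
then $(n!)^kZ(I,G)$ is an integer between $0$ and $(n!)^kn^\ell$. By the
Chinese remainder theorem we can compute it from the values $Z(I_p,G)$ for
polynomially many primes $p>n$ of polynomial size.

So we may assume that $I$ has only $E$-factors and $R$-factors. Again let
$\ell\ge1$ be its number of variables. The quotient $\cn(y,x,x')/\cn(y,x)$
equals $1$ if $R(y,x,x')=1$, and it lies in $[0,1-1/n]$ otherwise. Replace each
factor $R(y,x,x')$ by the $(n^2\ell)$-th power of this quotient and call the
resulting sum $Z'$. Then
\[
Z(I,G)\le Z'\le Z(I,G)+n^\ell(1-1/n)^{n^2\ell}<Z(I,G)+1,
\]
and therefore $Z(I,G)=\lfloor Z'\rfloor$.

To compute $Z'$ we eliminate the factors $1/\cn(y,x)$ in the same way as above,
by~\eqref{eq:fermat} and Chinese remaindering. This leaves sums of products of
$E$-factors and factors $\cn(\cdots)$. Such a sum is a homomorphism count, since
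a factor $\cn(\cdots)$ corresponds to a new vertex adjacent to its arguments.

For each original factor other than $E$, put its variables and the new
variables $z$ on one side, and the vertices introduced in the last step on the
other side. This shows that the graphs have the stated form.
\end{proof}

As a first application we make arbitrary queries colorable by a long odd cycle.

\begin{cor}\label{cor:odd}
For every graph $F$, the number $\hom(F,G)$ is computed by a batch in which
each graph comes with a homomorphism to $C_{2n+1}$.
\end{cor}

\begin{proof}
Take the vertices of $F$ as variables. For each edge $uv$ of $F$, in some fixed
orientation, add new variables $w_1,\ldots,w_n$ and, with $w_0:=u$, the factors
\[
E(w_n,v)\cdot\prod_{i\in[n]}T(w_{i-1},w_i)\cdot\frac1{\theta(w_i)}.
\]
Summing this product over $w_1,\ldots,w_n$ gives $E(u,v)$. So the pattern has
value $\hom(F,G)$, and we apply Lemma~\ref{lem:sim}.

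Let $0,\ldots,2n$ be the vertices of $C_{2n+1}$ in cyclic order. Map $V(F)$ to
$0$ and $w_i$ to $2i$. In the bipartite graphs that replace the factors with
index $i$, map the new vertices on the side of $w_i$ to $2i$ and those on the
other side to $2i-1$. This is a homomorphism.
\end{proof}

\section{Two homomorphism counts replace a batch}\label{sec:pack}

The main result of this section is a polynomial counterpart of the encoding
in~\cite[Lemma~8.5]{cflx}.

\begin{theo}\label{thm:pack}
Given $1^n$ and graphs $F_1,\ldots,F_k$, we can construct in polynomial time
graphs $\Fb$ and $\Fo$ with the following property. For every $G$ with $n$
vertices, all numbers $\hom(F_i,G)$ can be computed in polynomial time from
$\hom(\Fb,G)$ and $\hom(\Fo,G)$. If all $F_i$ are bipartite, then $\hom(\Fb,G)$
alone suffices.
\end{theo}

We sketch the idea. A disjoint union gives us a product of counts. From a
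suitable product we cannot read off the factors directly, but we can read off
ratios between the terms of each factor. These ratios tell us how a
homomorphism count changes when two vertices at distance two are identified. By
repeated identifications we reach one fixed graph, and so we recover all the
counts.

\subsection*{Reading a product}

\begin{lem}\label{lem:prod}
Let $m,d,W\ge1$ be integers. Let $\Lambda$ be a set of integers between $1$ and
$2^W$ whose logarithms differ pairwise by at least $1/n$. Set
\[
k:=n\big(d(m+2)+4\big)\qquad\text{and}\qquad k_j:=k(nWm+j)\quad
\text{for }j\in[m].
\]
Let $c_{j,\lambda}$ be unknown integers with $0\le c_{j,\lambda}\le2^d$. Assume
that there is an unknown $\lambda^*\in\Lambda$ such that, for all $j$, we have
$c_{j,\lambda^*}>0$ and $c_{j,\lambda}=0$ for $\lambda>\lambda^*$. Then from
\[
X:=\prod_{j\in[m]}\ \sum_{\lambda\in\Lambda}c_{j,\lambda}\,\lambda^{k_j}
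\]
we can compute $c^*:=\prod_jc_{j,\lambda^*}$ and all ratios
$c_{j,\lambda}/c_{j,\lambda^*}$ in time polynomial in $n+m+d+W$.
\end{lem}

\begin{proof}
Note that $|\Lambda|\le nW+1$. Put $D:=2^d$, $\eta:=2^{-k/n}=1/(16D^{m+2})$,
and $s:=\sum_jk_j$. List the pairs $(j,\lambda)$ with $\lambda<\lambda^*$ by
decreasing $\lambda$ and, for equal $\lambda$, by increasing $j$. If
$(j,\lambda)$ is the $i$-th pair, set
\[
\eps_i:=(\lambda/\lambda^*)^{k_j}\qquad\text{and}\qquad
r_i:=c_{j,\lambda}/c_{j,\lambda^*}\le D.
\]
We have $\eps_1\le\eta$, and we claim that $\eps_{i+1}\le\eta\eps_i$. If the two
pairs have the same $\lambda$, then
$\eps_{i+1}/\eps_i=(\lambda/\lambda^*)^k\le\eta$. Otherwise they are
$(m,\lambda)$ and $(1,\lambda')$ with $\lambda'<\lambda$, and
\[
\eps_{i+1}/\eps_i=(\lambda'/\lambda)^{k_1}(\lambda^*/\lambda)^{k_m-k_1}
\le2^{-k_1/n+Wk(m-1)}\le\eta.
\]
Consequently $\sum_{i'\ge i}r_{i'}\eps_{i'}\le2D\eps_i\le2D\eta$ for every $i$.

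It follows that
\[
c^*\le X/(\lambda^*)^s\le c^*\exp(2D\eta)\le c^*(1+4D\eta)<c^*+1,
\]
as $c^*\le D^m$. For $\lambda>\lambda^*$ we have
$\lambda^s\ge(\lambda^*)^s/\eta>X$. Hence $\lambda^*$ is the largest
$\lambda\in\Lambda$ with $\lambda^s\le X$, and
$c^*=\lfloor X/(\lambda^*)^s\rfloor$.

Now suppose that $r_1,\ldots,r_{i-1}$ are known. Among the terms
$r_{i'}\eps_{i'}$ that belong to pairs with first component $j$, let $\alpha_j$
be the sum of those with $i'<i$ and $\gamma_j$ the sum of the others. We can
compute the rational number
\[
\Delta:=\frac{X}{c^*(\lambda^*)^s\prod_j(1+\alpha_j)}-1
=\prod_j\Big(1+\frac{\gamma_j}{1+\alpha_j}\Big)-1.
\]
Since $\alpha_j\le2D\eta$, we get
$\Delta\ge r_i\eps_i(1-2D\eta)\ge\eps_i(r_i-2D^2\eta)$. The sum
$\gamma:=\sum_j\gamma_j$ satisfies $\gamma\le\eps_i(r_i+2D\eta)$ and
$\gamma\le2D\eps_i\le1$. Thus
\[
\Delta\le\exp(\gamma)-1\le\gamma+\gamma^2\le\eps_i(r_i+6D^2\eta).
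\]
So $c^*\Delta/\eps_i$ differs from the integer $c^*r_i$ by at most
$6D^{m+2}\eta<1/2$, and rounding yields $r_i$. All numbers involved have
polynomially many bits.
\end{proof}

\subsection*{Marked graphs}
For the rest of this section let $C$ be $K_2$ or $C_{2n+1}$. A graph $F$ is
\emph{admissible} if it is connected, has an edge, comes with a homomorphism
$\chi:F\to C$, and is non-bipartite in case $C=C_{2n+1}$. It is \emph{marked} if
in addition a path $u,x,v$ with $u\neq v$ and $\chi(u)=\chi(v)$ is given. Note
that $u$ and $v$ are then non-adjacent. The \emph{type} of a homomorphism $h$
from a marked graph to $G$ is
\[
\tau(h):=\big(\deg h(x),\ \deg h(u),\ \deg h(v),\ \cn(h(u),h(v))\big)\in[n]^4.
\]
The vertices $h(u)$ and $h(v)$ are twins if and only if the last three entries
of $\tau(h)$ are equal.

If $\hom(C,G)=0$, then $G$ has no edge (for $C=K_2$) or is bipartite (for
$C=C_{2n+1}$). In that case $\hom(F,G)=0$ for all admissible $F$. If
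$\hom(C,G)>0$, then $\hom(F,G)>0$ for all admissible $F$.

\begin{lem}\label{lem:types}
Given $1^n$ and marked graphs $M_1,\ldots,M_m$ with $m\geq1$, we can construct
in polynomial time a graph $F^*$ such that $\hom(F^*,G)=0$ if and only if
$\hom(C,G)=0$. If $\hom(F^*,G)\neq0$, then from this number we can compute in
polynomial time
\begin{itemize}
\item[(a)] for each $j$, the distribution of the type of a uniformly random
  homomorphism $M_j\to G$;
\item[(b)] the product $\prod_j\hom(M_j,G)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $b:=n^2$. For $\tau=(\tau_0,\ldots,\tau_3)\in[n]^4$ set
$\lambda(\tau):=\tau_0\,\tau_1^{b}\,\tau_2^{b^2}\,\tau_3^{b^3}$, and let
$\Lambda$ be the set of these numbers. If $i$ is the last position in which
$\tau$ and $\tau'$ differ, then
\[
|\log\lambda(\tau)-\log\lambda(\tau')|
\ge\frac{b^i}{n}-\frac{b^i-1}{b-1}\log n\ge\frac1n,
\]
because $n\log n\le b-1$. In particular, $\lambda(\tau)$ determines $\tau$. Take
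the exponents $k_j$ of Lemma~\ref{lem:prod} for $W:=2n^7$ and
$d:=n\cdot\max_j|V(M_j)|$.

In $M_j$ attach $k_j$ leaves to $x$, $k_jb$ leaves to $u$, and $k_jb^2$ leaves
to $v$, and add $k_jb^3$ new common neighbors of $u$ and $v$. Let $F^*$ be the
disjoint union of the resulting graphs, which are admissible. Then
\[
\hom(F^*,G)=\prod_j\sum_{\lambda\in\Lambda}c_{j,\lambda}\,\lambda^{k_j},
\]
where $c_{j,\lambda}\le 2^d$ is the number of homomorphisms $h:M_j\to G$ with
$\lambda(\tau(h))=\lambda$. Assume that $\hom(C,G)>0$.

\medskip\noindent\textit{Claim.} The largest $\lambda$ with $c_{j,\lambda}>0$
does not depend on $j$.

\medskip\noindent\textit{Proof of the Claim.} Call an ordered edge $(y,z)$ of
$G$ \emph{eligible} if $C=K_2$ or its component is non-bipartite. In a
non-bipartite component, $y$ lies on a closed walk of odd length at most
$2n-1$. By prefixing steps $y,z,y$ we get a closed walk of length $2n+1$ that
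starts with $y,z$. So for both choices of $C$, any ordered edge of $C$ can be
sent to any eligible $(y,z)$ by a homomorphism $C\to G$. Composing with $\chi$,
we see that the type
\[
(\deg z,\ \deg y,\ \deg y,\ \deg y)
\]
occurs for every $M_j$. Conversely, the type of any homomorphism $h:M_j\to G$ is
bounded entrywise by such a type. To see this, take $z:=h(x)$ and let $y$ be
the one of $h(u)$ and $h(v)$ with the larger degree.\hfill$\dashv$

\medskip
So Lemma~\ref{lem:prod} applies. The ratios $c_{j,\lambda}/c_{j,\lambda^*}$
give~(a), and the product in~(b) equals
$c^*\prod_j\sum_\lambda c_{j,\lambda}/c_{j,\lambda^*}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pack}]
Unless all $F_i$ are bipartite, we first apply Corollary~\ref{cor:odd}. Then we
pass to components and discard isolated vertices, since $\hom(K_1,G)=n$ is
known. This leaves one list of graphs admissible for $K_2$ and one list of
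graphs admissible for $C_{2n+1}$. The second list is not needed if all $F_i$ are
bipartite. We pack each list into one graph. Fix $C$, and add to its list the
graph $C$ with a pendant vertex, so that some member is not isomorphic to $C$.

Every admissible $F\not\cong C$ can be marked, possibly after changing $\chi$.
This is clear if some vertex has two neighbors of the same color. Otherwise
$C=C_{2n+1}$, all degrees in $F$ are at most $2$, and $F$ is an odd cycle
longer than $C$. In this case we recolor $F$ by going once around $C$ and then
back and forth on one edge.

For a marked $F$, let $F'$ arise by identifying $v$ with $u$ and merging
parallel edges. Let $F''$ arise from $F'$ by adding a vertex $v$ that is
adjacent only to $x$. Both graphs are admissible, and $F''$ is marked by
$u,x,v$. Suppose that $\hom(C,G)>0$. For a marked graph $M$ and a uniformly
random homomorphism $h:M\to G$, let $\pi(M)$ be the probability that $h(u)$ and
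$h(v)$ are twins, and let $\delta(M)$ be the expectation of $1/\deg h(x)$. Both
numbers are positive and are determined by the distribution of types.

A homomorphism from $F$ that maps $u$ and $v$ to twins is the same as a
homomorphism $h':F'\to G$ together with a twin of $h'(u)$. This also holds for
$F''$ in place of $F$. Moreover, each $h'$ has exactly $\deg h'(x)$ extensions
to $F''$. Hence
\begin{equation}\label{eq:fold}
\pi(F)\hom(F,G)=\pi(F'')\hom(F'',G)\qquad\text{and}\qquad
\delta(F'')\hom(F'',G)=\hom(F',G).
\end{equation}

Starting from each graph of the list, we repeat the passage from $F$ to $F'$
until we reach $C$. Every step removes a vertex. Let $M_1,\ldots,M_m$ be all the
marked graphs $F$ and $F''$ that occur, and let $F^*$ be the graph of
Lemma~\ref{lem:types}.

If $\hom(F^*,G)=0$, then all counts of the list are $0$. Otherwise part~(a) of
that lemma and~\eqref{eq:fold} yield positive rationals $\rho_j$ with
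$\hom(M_j,G)=\rho_j\hom(C,G)$. By part~(b) we know $\hom(C,G)^m\prod_j\rho_j$.
Taking an $m$-th root we get $\hom(C,G)$, and hence all counts of the list. We
let $\Fb$ and $\Fo$ be the graphs $F^*$ for $C=K_2$ and $C=C_{2n+1}$,
respectively.
\end{proof}

\section{Three adaptive queries of polynomial size}\label{sec:three}

\begin{theo}\label{thm:three}
For every $n\geq2$ there are graphs $F_1(n)$ and $F_2(n)$ with $n^{O(1)}$
vertices such that for all graphs $G$ and $H$ with $n$ vertices,
\[
\hom(F_i(n),G)=\hom(F_i(n),H)\ \text{ for }i\in[2]\qquad\text{implies}\qquad
G\cong H.
\]
A randomized polynomial time algorithm finds such graphs on input $1^n$ with
probability at least $1-2^{-n}$.
\end{theo}

Since $n=\hom(K_1,G)$, we get:

\begin{cor}
For every class of graphs closed under isomorphism, membership of $G$ is
determined by three adaptive queries of size polynomial in $|V(G)|$.
\end{cor}

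For the proof we build a pattern with ``switches.'' Setting the switches to $0$
or $1$ produces every count needed in Lemma~\ref{lem:lovp}. There are
exponentially many such settings. But the value of the pattern is a polynomial
of low degree in the switches, so a few random settings carry the same
information.

Let $r$ be the least power of $2$ with $r\ge8n^5$, and let $\Pi$ be the set of
the first $2n^3+1$ primes greater than $r$. For a graph $H$ with $n$ vertices
let $\beta:=B^n$ be the $n$-th power of the matrix $B$ of $H$. Then
$\beta(x,y)>0$ if and only if $x$ and $y$ are joined by a walk of positive even
length. A prime is \emph{good for $H$} if it divides no non-zero entry of
$\beta$. There are $n^2$ entries, each less than $n^n$. Therefore
\begin{equation}\label{eq:good}
\text{all but at most $n^3$ primes in $\Pi$ are good for $H$.}
\end{equation}

\begin{lem}\label{lem:switch}
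For $p\in\Pi$ and $H$ with $n$ vertices there are a function
$\omega:V(H)\to\mathbb F_p$ and polynomials $\Gamma_t(x,y)\in\mathbb F_p[t]$ of
degree less than $2n^2$, for $x,y\in V(H)$, with the following properties.
\begin{itemize}
\item[(a)] Modulo $p$, the function $\omega$ and the functions $\Gamma_t$ for
  $t\in[r]$ are given by patterns. These patterns do not depend on $H$ and can
  be constructed in time polynomial in $n$.
\item[(b)] Let $p$ be good for $H$. Then
  $\omega(x)\Gamma_0(x,y)=T(x,y)/\theta(x)$ for all $x,y$. Moreover,
  $\Gamma_1(x,y)=1$ whenever $x$ and $y$ are joined by a walk of positive even
  length.
\end{itemize}
\end{lem}

\begin{proof}
For an integer $t\ge1$ set, with $z_0:=x$ and $z_t:=y$,
\[
\zeta_t(x,y):=\sum_{z_1,\ldots,z_{t-1}}\ \prod_{i=1}^{t}R(y,z_{i-1},z_i)
\prod_{i=1}^{t-1}\frac1{\kappa(y,z_i)}.
\]
The weights $1/\kappa$ turn the sum over vertices into a sum over traces. So
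$\zeta_t(x,y)$ is the number of sequences
\[
N(y)\cap N(x)=S_0\subseteq S_1\subseteq\cdots\subseteq S_t=N(y)
\]
in $\mathcal Q_y$. Let $g_j(x,y)$ be the number of such sequences with $j$
steps in which all inclusions are strict. Then
\[
\zeta_t(x,y)=\sum_{j=0}^{n-1}g_j(x,y)\binom tj.
\]
We use this formula to regard $\zeta_t(x,y)$ as a polynomial in $t$ of degree
less than $n$. Its coefficients can be reduced modulo $p$, since $p>n$. We have
$\zeta_1=B$. Furthermore, $\zeta_0(x,y)=g_0(x,y)$ is $1$ if
$\emptyset\ne N(y)\subseteq N(x)$ and is $0$ otherwise.

Thus the matrix $L_t(x,y):=\zeta_t(x,y)\zeta_t(y,x)$ satisfies $L_0=T$ and
$L_1=B$. Its $n$-th matrix power $U_t:=L_t^n$ satisfies
$U_0(x,y)=\theta(x)^{n-1}T(x,y)$ and $U_1=\beta$. We define, modulo $p$,
\[
\Gamma_t(x,y):=U_t(x,y)\cdot\beta(x,y)^{p-2}\qquad\text{and}\qquad
\omega(x):=\beta(x,x)\cdot(1/\theta(x))^n.
\]
The degree bound is clear. So is~(a), because entrywise products and matrix
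products of functions given by patterns are again given by patterns. Part~(b)
follows from Fermat's little theorem and from $\beta(x,y)=\beta(x,x)>0$ for
twins $x$ and $y$.
\end{proof}

A \emph{frame} is a triple $f=(a,X,Y)$ with $2\le a\le n$ such that either
$X=Y=[a]$, or $X=[b]$ and $Y=[a]\setminus[b]$ for some $1\le b<a$. There are at
most $n^2$ frames. Take $2n^3$ indeterminates $t_{i,j}$ and $t'_{i,j}$ with
$i\in[n^2]$ and $j\in[n]$, and define over $\mathbb F_p$ the polynomial
\[
\Phi_{p,f}(H):=\sum\ \prod_{i\in[n^2]}\Big(E(x_i,y_i)\,\omega(x_i)\,\omega(y_i)
\prod_{j\in X}\Gamma_{t_{i,j}}(x_i,v_j)
\prod_{j\in Y}\Gamma_{t'_{i,j}}(y_i,v_j)\Big).
\]
The sum ranges over all choices of vertices $v_1,\ldots,v_a$ and
$x_1,y_1,\ldots,x_{n^2},y_{n^2}$ of $H$. Each term has at most $2n^3$ factors
$\Gamma$, so the total degree is less than $4n^5$.

\begin{lem}\label{lem:frame}
Let $G$ and $H$ be non-isomorphic graphs with $n$ vertices, and let $p\in\Pi$
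be good for both. Then $\Phi_{p,f}(G)\ne\Phi_{p,f}(H)$ for some frame $f$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:lovp} there is a connected $F$ with vertex set $[a]$, where
$2\le a\le n$, such that $\hom(F,G)\not\equiv\hom(F,H)\pmod p$. If $F$ is
bipartite, we number its vertices so that its sides $X$ and $Y$ form a frame.
Otherwise we take $X=Y=[a]$. In both cases any two elements of $X$, and any two
elements of $Y$, are joined in $F$ by a walk of positive even length.

List the edges of $F$, with repetitions, as $(j_i,k_i)\in X\times Y$ for
$i\in[n^2]$. Set $t_{i,j_i}:=0$ and $t'_{i,k_i}:=0$, and set all other
indeterminates to $1$. It suffices to show that $\Phi_{p,f}(H)$ takes the value
$\hom(F,H)$ modulo $p$ at this point, as the same argument applies to $G$.

By Lemma~\ref{lem:switch}(b), a term can be non-zero only if, for every $i$, the
vertex $x_i$ is a twin of $v_{j_i}$, the vertex $y_i$ is a twin of $v_{k_i}$,
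and $x_iy_i$ is an edge. Then $j\mapsto v_j$ is a homomorphism $F\to H$.
Conversely, fix such a homomorphism and any choice of twins $x_i$ and $y_i$.
Then all $E$-factors equal $1$. The even walks in $F$ map to even walks in $H$,
so all factors $\Gamma_1$ equal $1$ too. Hence the term equals
$\prod_i1/(\theta(v_{j_i})\theta(v_{k_i}))$. Summing over the choices of twins,
each homomorphism contributes~$1$.
\end{proof}

\begin{defn}
A \emph{seed} $\sigma$ is a sequence of $4n^2$ points of $[r]^{2n^3}$. The
\emph{$(p,\sigma)$-fingerprint} of $H$ is the vector of the values of all
$\Phi_{p,f}(H)$, where $f$ is a frame, at all points of $\sigma$. The seed is
\emph{$p$-separating} if any two graphs with $n$ vertices that have the same
$(p,\sigma)$-fingerprint, and for both of which $p$ is good, are isomorphic.
\end{defn}

Isomorphic graphs have the same fingerprints and the same good primes.

\begin{lem}\label{lem:finger}
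\begin{itemize}
\item[(a)] Choose a seed $\sigma_p$ uniformly at random for each $p\in\Pi$. With
  probability at least $1-2^{-n}$, every $\sigma_p$ is $p$-separating.
\item[(b)] The $(p,\sigma)$-fingerprint of $G$ is computed by a batch.
\item[(c)] There is a \noP\ function of $1^p$, $\sigma$, $H$, and $i$ that is
  congruent modulo $p$ to the $i$-th entry of the $(p,\sigma)$-fingerprint of
  $H$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $p$ and two non-isomorphic graphs on $[n]$ for which $p$ is good. By
Lemma~\ref{lem:frame} and the Schwartz--Zippel lemma, one random point fails to
distinguish them with probability at most $4n^5/r\le1/2$. There are fewer than
$2^{n^2}$ pairs of graphs on $[n]$. So the probability of failure in~(a) is at
most $(2n^3+1)\,2^{n^2}\,2^{-4n^2}\le2^{-n}$.

By Lemma~\ref{lem:switch}(a), each entry of a fingerprint is the residue of the
value of a pattern that we can construct in polynomial time. Now~(b) follows
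from Lemma~\ref{lem:sim}. For~(c) we remove the factors $1/\kappa$ and
$1/\theta$ by~\eqref{eq:fermat}. What remains counts the assignments that
satisfy a list of $E$-factors and $R$-factors, and these can be checked in
polynomial time when $H$ is given.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Choose seeds as in Lemma~\ref{lem:finger}(a) and assume that each $\sigma_p$ is
$p$-separating. Join the batches for the $(p,\sigma_p)$-fingerprints of all
$p\in\Pi$. Let $F_1(n)$ and $F_2(n)$ be the two graphs that
Theorem~\ref{thm:pack} constructs for this batch. If $G$ and $H$ agree on these
two counts, then they have the same $(p,\sigma_p)$-fingerprint for every
$p\in\Pi$. As $|\Pi|>2n^3$, by~\eqref{eq:good} some $p\in\Pi$ is good for both.
Thus $G\cong H$.
\end{proof}

\begin{rem}
The size of the queries must grow polynomially. There are at least
$2^{\binom n2}/n!$ isomorphism types of graphs with $n$ vertices, and
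$\hom(F,G)\le n^{|V(F)|}$. Hence
$|V(F_1(n))|+|V(F_2(n))|=\Omega(n^2/\log n)$.
\end{rem}

\section{The unknown graph as a counting oracle}\label{sec:oracle}

Call a graph \emph{easy} if each of its components is $K_1$ or a complete
bipartite graph, and \emph{hard} otherwise. Dyer and Greenhill~\cite{dg00}
proved that $\hom(\cdot,G)$ is \noP-hard for every fixed hard $G$. We need a
reduction that does not know $G$, is non-adaptive, and takes time polynomial in
$n$ as well.

\begin{theo}\label{thm:hard}
Let $g\in\noP$. There is a bipartite batch that, on input $w$, decides whether
$G$ is easy, outputs a copy of $G$ if $G$ is easy, and outputs $g(w)$ if $G$ is
hard.
\end{theo}

An \emph{implication system} $\Sigma$ consists of Boolean variables and
constraints $u\to v$. Let $\#\Sigma$ be its number of solutions. Computing
$\#\Sigma$ amounts to counting antichains in a poset, which is
\noP-hard~\cite{pb83}. We include a proof that one instance suffices.

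\begin{lem}\label{lem:imp}
For a CNF formula $\varphi$ we can construct in polynomial time an implication
system $\Sigma$ such that the number $\#\varphi$ of satisfying assignments can
be computed in polynomial time from $\varphi$ and $\#\Sigma$.
\end{lem}

\begin{proof}
For each variable $u$ introduce a variable $\bar u$, replace $\neg u$ by
$\bar u$, and add the clauses $u\vee\bar u$ and $\neg u\vee\neg\bar u$. This
preserves $\#\varphi$. Now every clause is purely positive or purely negative.

Introduce a new variable $z$ for each clause. For a clause
$\neg u_1\vee\cdots\vee\neg u_k$ add the constraints $z\to u_i$, and for a
clause $u_1\vee\cdots\vee u_k$ add the constraints $u_i\to z$. Fix values of the
$u_i$ and sum $(-1)^z$ over the permitted values of $z\in\{0,1\}$. The sum is
$0$ if the clause is false. If the clause is true, the sum is $1$ for a negative
clause and $-1$ for a positive one. Let $N_j$ be the number of solutions of this
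system in which exactly $j$ of the variables $z$ are true. Then
$\#\varphi=|\sum_j(-1)^jN_j|$.

Let $\ell$ exceed the number of variables introduced so far. For each $z$ add
$\ell$ further variables $z'$ with the constraints $z'\to z$. The resulting
system $\Sigma$ has $\sum_jN_j2^{\ell j}$ solutions. As $N_j<2^\ell$, the
numbers $N_j$ are the digits of $\#\Sigma$ in base $2^\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
For vertices $x$ and $y$ with a common neighbor let
\[
J(x,y):=\{S\in\mathcal Q_y\mid S\supseteq N(y)\cap N(x)\}.
\]
Let $c$ be the number of such pairs $(x,y)$ with $|J(x,y)|=2$.

\medskip\noindent\textit{Claim 1.} $G$ is easy if and only if $c=0$.

\medskip\noindent\textit{Proof of Claim 1.} If some $\mathcal Q_y$ has more than
one element, then a maximal element of $\mathcal Q_y\setminus\{N(y)\}$ shows
that $c>0$. Thus $c=0$ if and only if every $\mathcal Q_y$ has at most one
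element. This means that any two vertices with a common neighbor are twins,
which is true in easy graphs. Conversely, assume this condition and let $yz$ be
an edge. All vertices in $N(z)$ are twins of $y$, and all vertices in $N(y)$ are
twins of $z$. So the component of $yz$ is complete bipartite with sides $N(y)$
and $N(z)$.\hfill$\dashv$

\medskip\noindent\textit{Claim 2.} For an implication system $\Sigma$, the
number $c\cdot\#\Sigma$ is computed by a bipartite batch.

\medskip\noindent\textit{Proof of Claim 2.} For $k\in[n]$ let $\Sigma_k$ be
$\Sigma$ with $k$ additional unconstrained variables. Form a pattern $I_k$ whose
variables are $x$, $y$, and those of $\Sigma_k$. Its factors are $R(y,x,u)$ and
$1/\kappa(y,u)$ for each variable $u$ of $\Sigma_k$, and $R(y,u,v)$ for each
constraint $u\to v$.

A pair $(x,y)$ without a common neighbor contributes $0$ to $Z(I_k,G)$. Any
other pair contributes the number of maps from the variables of $\Sigma_k$ to
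$J(x,y)$ that turn all implications into inclusions. Hence
\[
Z(I_k,G)=\sum_{q\in[n]}q^k\,W_q,
\]
where $W_q$ is the number of such maps for $\Sigma$, summed over the pairs with
$|J(x,y)|=q$. These equations form an invertible Vandermonde system, so they
yield $W_2$. If $|J(x,y)|=2$, then $J(x,y)$ is a two-element chain. Therefore
$W_2=c\cdot\#\Sigma$. The patterns have no $E$-factors, so the batch of
Lemma~\ref{lem:sim} is bipartite.\hfill$\dashv$

\medskip
Claim~2 for the empty system gives $c$, and so tells us whether $G$ is easy. If
$G$ is hard, we get $g(w)$ from Claim~2 and Lemma~\ref{lem:imp}, applied to a
formula with $g(w)$ satisfying assignments.

For the easy case we add to the batch, for all $0\le i,j<n$, the tree that
consists of an edge with $i$ leaves attached to one end and $j$ leaves attached
to the other. Its count is $\sum_{a,b\in[n]}e(a,b)a^ib^j$, where $e(a,b)$ is the
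number of ordered edges of $G$ whose ends have degrees $a$ and $b$. By
interpolation we get all $e(a,b)$. An easy $G$ has $e(a,b)/(ab)$ components
$K_{a,b}$ for $a<b$ and $e(a,a)/(2a^2)$ components $K_{a,a}$. Its remaining
vertices are isolated.
\end{proof}

We now describe the questions that we will put to this \noP\ oracle. Consider
predicates $Q(1^p,w)$, where $p$ is a prime. We call $Q$ \emph{modular} if it is
built from polynomial time predicates and from congruences $g\equiv g'\pmod p$
with $g,g'\in\noP$ by a fixed number of Boolean connectives and of quantifiers
over strings of polynomial length. All congruences use the same prime $p$.

\begin{lem}\label{lem:toda}
Every modular predicate can be decided in time polynomial in $p+|w|$ from a
single value of a \noP\ function.
\end{lem}

\begin{proof}
We first show by induction on $Q$ that there is a \noP\ function
$g(1^p,w,1^k,\rho)$, where $\rho$ is a string of polynomial length, with two
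properties. Its values are congruent to $0$ or $1$ modulo $p$, and for random
$\rho$ the residue is the truth value of $Q(1^p,w)$ with probability at least
$1-2^{-k}$. In the formulas below, $-1$ stands for $p-1$, so that we stay
within \noP.

For a polynomial time predicate we take its characteristic function, and for a
congruence $g\equiv g'$ we take $1-(g-g')^{p-1}$. For negation we take $1-g$.
For conjunction we multiply two functions of error at most $2^{-k-1}$.

It remains to treat $\exists y\in\{0,1\}^\ell\;Q'$. Let $g(y,\rho)$ be the
function for $Q'$ with error at most $2^{-\ell-k-1}$. With probability at least
$1-2^{-k-1}$ the string $\rho$ is correct for all $y$ at once. For each
$i\in\{2,\ldots,\ell+1\}$ choose $8(k+1)$ independent random affine maps
$A:\mathbb F_2^\ell\to\mathbb F_2^i$, and take
\[
1-\prod_A\Big(1-\Big(\sum_{y:\,A(y)=0}g(y,\rho)\Big)^{p-1}\Big).
\]
This is congruent to $0$ or $1$. Suppose that $\rho$ is correct for all $y$. If
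there is no witness $y$, the residue is $0$. Otherwise, by the Valiant--Vazirani
lemma, some $A$ vanishes on exactly one witness, except with probability
$(7/8)^{8(k+1)}\le2^{-k-1}$. In that event the residue is $1$. This completes
the induction.

Now take $k=2$ and let $s$ be the length of $\rho$. If $x\equiv e\pmod q$ with
$e\in\{0,1\}$, then $3x^2-2x^3\equiv e\pmod{q^2}$. Let $j$ be least with
$2^j>s$, and let $P$ be the $j$-fold iterate of $3x^2-2x^3$, with coefficients
reduced to non-negative residues modulo $p^{2^j}$. The degree $3^j$ of $P$ is
polynomial in $s$. Hence $\sum_\rho P(g(1^p,w,1^2,\rho))$ is a \noP\ function.
Since $p^{2^j}>2^s$, its residue modulo $p^{2^j}$ is exactly the number of
strings $\rho$ with $g\equiv1\pmod p$. The predicate holds if and only if this
number exceeds $2^{s-1}$.
\end{proof}

\begin{cor}\label{cor:search}
Suppose that $n$ is known and that we are given polynomially many instances, of
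polynomial size, of a fixed finite set of modular predicates. The instances may
use different primes. In polynomial time and with one query we can either obtain
a copy of $G$ or decide all these instances.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:toda} and Theorem~\ref{thm:hard} to each instance. Join the
bipartite batches and apply Theorem~\ref{thm:pack}.
\end{proof}

\section{Reconstruction in polynomial time}\label{sec:rec}

\begin{theo}\label{thm:main}
Let $G$ be any graph, given only by an oracle for $\hom(\cdot,G)$, and let
$n:=|V(G)|$.
\begin{itemize}
\item[(a)] A deterministic algorithm outputs a graph isomorphic to $G$ in time
  polynomial in $n$, using at most five queries.
\item[(b)] A randomized algorithm running in time polynomial in $n$ uses at most
  four queries and either outputs a graph isomorphic to $G$ or reports failure.
  It reports failure with probability at most $2^{-n}$.
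\end{itemize}
\end{theo}

\begin{proof}
We encode seeds and graphs on $[n]$ as bit strings and order them
lexicographically. Goodness of a prime for a given graph can be checked in
polynomial time, and isomorphism can be expressed by an existential quantifier.
So by Lemma~\ref{lem:finger}(c) the following predicates are modular:
\begin{itemize}
\item[(P1)] $\sigma$ is a $p$-separating seed.
\item[(P2)] $H$ is a graph on $[n]$, the prime $p$ is good for $H$, and the
  $(p,\sigma)$-fingerprint of $H$ is a given vector.
\end{itemize}
With two more quantifiers we can say that there is a $\sigma$ satisfying~(P1),
or an $H$ satisfying~(P2), and that the $i$-th bit of the least one is $1$. So
these statements are modular too. The algorithm for~(a) proceeds as follows.

\medskip\noindent\textit{Query 1.} Ask for $n=\hom(K_1,G)$. If $n=1$, output
$K_1$.

\medskip\noindent\textit{Query 2.} Apply Corollary~\ref{cor:search} to all bits
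of the least $p$-separating seed $\sigma_p$, for all $p\in\Pi$. These seeds
exist by Lemma~\ref{lem:finger}(a). If we obtain a copy of $G$ instead, we
output it.

\medskip\noindent\textit{Queries 3 and 4.} By Lemma~\ref{lem:finger}(b) and
Theorem~\ref{thm:pack}, two queries yield the $(p,\sigma_p)$-fingerprints of $G$
for all $p\in\Pi$.

\medskip\noindent\textit{Query 5.} For $p\in\Pi$ let $H_p$ be the least graph
that satisfies~(P2) for $\sigma_p$ and the fingerprint just computed. If there
is none, let $H_p$ be the graph on $[n]$ without edges. Apply
Corollary~\ref{cor:search} to all bits of all $H_p$. If we obtain a copy of $G$,
we output it. Otherwise we output the graph that occurs most often among the
$H_p$.

\medskip
If $p$ is good for $G$, then the graphs satisfying~(P2) are exactly the copies
of $G$ on $[n]$, because $\sigma_p$ is $p$-separating. Hence $H_p$ is the least
copy of $G$. By~\eqref{eq:good} this is the case for more than half of the
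primes in $\Pi$. So the output is correct. Every step takes polynomial time,
which proves~(a).

For~(b) we omit Query~2 and choose the seeds $\sigma_p$ at random. In the last
query we also ask~(P1) for every $\sigma_p$. If this query does not return a
copy of $G$ and some $\sigma_p$ is not $p$-separating, we report failure. By
Lemma~\ref{lem:finger}(a) this has probability at most $2^{-n}$. In all other
cases the output is correct as before.
\end{proof}

\begin{cor}
Every graph invariant that is computable in polynomial time from $G$ is
computable in polynomial time from five adaptive queries to $\hom(\cdot,G)$.
\end{cor}

\begin{rem}
The answers of the oracle depend only on the isomorphism type of $G$. Hence the
algorithm in Theorem~\ref{thm:main}(a) computes a canonical form of $G$. This
has no consequence for the complexity of graph isomorphism, since answering the
queries is \noP-hard in general.
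\end{rem}

\section{Conclusions}

Three adaptive homomorphism counts from graphs of polynomial size determine
every graph, and by~\cite{cflx} the number three is optimal. With four counts a
graph can be reconstructed in zero-error randomized polynomial time, and with
five in deterministic polynomial time.

We do not know whether three counts suffice for reconstruction in polynomial
time. We also do not know how to construct $F_1(n)$ and $F_2(n)$ in
deterministic polynomial time without an oracle. A deterministic polynomial time
construction of separating seeds would achieve this, and it would also reduce
the five queries to four. Finally, our polynomial bounds have large degree and
are far from the lower bound $\Omega(n^2/\log n)$. It would be interesting to
determine the true size of the smallest queries.

\end{document}
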